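\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Dom}{\mathcal O}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Yop}{\mathcal Y}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Exact data augmentation for diffusions\\ without the Lamperti transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact data augmentation for discretely observed diffusions has relied on a reduction to unit diffusion matrix and gradient drift. We construct a closed-form, nonnegative augmented likelihood for every non-explosive elliptic diffusion whose drift is locally bounded and whose diffusion matrix is locally Dini continuous, in any dimension and on any open set. Hypoelliptic diffusions of Kolmogorov type are also covered. The construction is a parametrix expansion in which every term is nonnegative. It yields exact samplers for the auxiliary variables, the diffusion and its bridges, and a bounded nonnegative unbiased estimator of the transition density. Their expected cost is finite under a moment condition, with no global bounds and no uniform ellipticity. Counterexamples show that the Dini condition cannot be replaced by a weaker modulus of continuity and that the moment condition cannot be omitted.
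\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a diffusion in $\R^d$,
\begin{equation}\label{eq:ell}
\dd V_t=\beta(t,V_t;\theta)\,\dd t+\sigma(t,V_t;\theta)\,\dd W_t ,
\end{equation}
with $\sigma$ invertible, and data $Y=\{V_{t_0},\dots,V_{t_n}\}$ recorded at times $t_0<\dots<t_n$. A prior density $\pi(\theta)$ leads to the posterior
\begin{equation}\label{eq:post}
\pi(\theta\mid Y)\propto\pi(\theta)\prod_{i=1}^n p\{(t_{i-1},V_{t_{i-1}}),(t_i,V_{t_i});\theta\},
\end{equation}
where the transition density $p$ is rarely known. Imputing the path on a fine grid, as in \citet{RS}, gives a Markov chain Monte Carlo (MCMC) algorithm whose target is only an approximation of \eqref{eq:post}.

Building on \citet{BPRF} and \citet{BPR}, \citet[Theorem~1]{SPRBF} removed this error. They gave a joint density of data, parameters and auxiliary variables which is computable in finite time, refers to a parameter-free dominating measure, and has \eqref{eq:post} as a marginal. The auxiliary variables can moreover be drawn exactly from their conditional law. The result needs four conditions: a Lamperti transformation to unit diffusion matrix must exist, the transformed drift $\alpha$ must be continuously differentiable, it must be a gradient, and $|\alpha|^2+\operatorname{div}\alpha$ must be bounded below. The first and third fail for most multivariate models, and those authors leave the extension beyond this class open. Later exact MCMC schemes, such as those of \citet{GLR}, \citet{WRT} and \citet{PKR}, keep the reduction to unit diffusion matrix.

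Outside this class, unbiased estimators of $p$ can be obtained by randomising the parametrix series \citep{BK,AK} or by continuous-time importance sampling \citep{FLRS}. They take both signs, and there is no general way to make a signed unbiased estimator nonnegative \citep{JT}. \citet{BZ} simulated general multivariate diffusions exactly, but at infinite expected cost. The strongest result we know is that of \citet{BJL}. They turn the signed parametrix series into coins whose means are known multiples of $p$, and they simulate diffusions and bridges exactly at finite expected cost. They assume that $\beta$ and $\sigma$ are bounded, with bounded continuous first derivatives, and that $\sigma\sigma^T$ is uniformly elliptic on $\R^d$. This excludes polynomial drifts, square-root stochastic volatility and degenerate noise.

In this article we remove all four conditions of \citet{SPRBF}, and we do so without the global assumptions of \citet{BJL}. We need only that the process does not explode, that $\beta$ is locally bounded, and that $\sigma\sigma^T$ is locally Dini continuous. Theorem~\ref{th:eda} gives the augmented density as a finite product of explicit nonnegative factors. Theorems~\ref{th:forward} and~\ref{th:bridge} give exact samplers, with bounds on their cost. For Lipschitz diffusion matrices and bounded drifts, the cost of unconditional simulation is linear in time and polynomial in $d$. The same proofs cover a class of hypoelliptic models.

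The method is the parametrix expansion with coefficients frozen at the terminal point; see \citet{MS}, and \citet{DM} for degenerate equations. What we change is its first term. We multiply the frozen Gaussian density by a cut-off chosen so that the product is a \emph{subsolution} of the backward equation. Compactly supported subsolutions are familiar as barriers, for example in \citet{KS}. Ours also has a unit point mass as its limit at small times. All terms of the expansion are then nonnegative, so the series converges by monotonicity and can be read as a probability model.

The algorithms take as input a function which encodes local bounds on the coefficients. It plays the part of the Poisson rate in \citet{SPRBF}, and we show that some such input is unavoidable. Our results are theoretical: the constants are large, and we report no experiments.

Section~\ref{sec:pre} states the assumptions. Section~\ref{sec:eda} constructs the augmentation, and Section~\ref{sec:sim} the samplers and the MCMC schemes. Section~\ref{sec:ex} treats examples and Section~\ref{sec:sharp} the necessity of the assumptions. Section~\ref{sec:disc} discusses what remains open. Proofs are in the Appendix.

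\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm, and we omit $\theta$ when it is fixed.

\subsection{The class of diffusions}

Let $\Dom\subset\R^d$ be open and $\X=[0,T]\times\Dom$. We work with the model
\begin{equation}\label{eq:model}
\dd V_t=BV_t\,\dd t+G\{\beta(t,V_t)\,\dd t+\sigma(t,V_t)\,\dd W_t\},\qquad a=\sigma\sigma^T .
\end{equation}
Here $W$ and $\beta$ take values in $\R^m$, and $\sigma$ is $m\times m$. The constant matrices $B$ and $G$ satisfy $B^r=0$ for some $r\ge1$, and $[G,BG,\dots,B^{r-1}G]$ has rank $d$. We put $D=r^2d$. The elliptic model \eqref{eq:ell} is the case $B=0$, $G=I$, $r=1$, $D=d$. Nilpotency is only a normalisation. Under the Kalman rank condition some $B+GF$ is nilpotent \citep{Won}, and the term $-Fx$ can be added to $\beta$.

We assume throughout that, from each point of $\X$, \eqref{eq:model} has a unique weak solution which stays in $\Dom$ up to time $T$. The only other assumption is the following.
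\begin{description}
\item[{[REG]}] The drift $\beta$ is measurable and locally bounded on $\X$. The matrix $a$ is positive definite at each point, and on each compact $K\subset\X$ its modulus of continuity $w_K$ satisfies $\int_0^1w_K(\delta)\,\dd\delta/\delta<\infty$.
\end{description}
Any locally H\"older, positive definite $a$ qualifies.

Points of $\X$ are written $\xi=(t,x)$ and $\eta=(t',y)$, with time gap $s=t'-t>0$. For a positive definite $m\times m$ matrix $A$, let
\[
C_s(A)=\int_0^s e^{zB}GAG^Te^{zB^T}\dd z ,
\]
which is positive definite and is increasing in $s$ and in $A$. Let $g_A(\xi,\eta)$ be the $N\{0,C_s(A)\}$ density at $y-e^{sB}x$, and let $g_A^+=g_{(1+1/d)A}$. For fixed $A$ these are probability densities in $y$, and also in $x$, since $\det e^{sB}=1$. In the elliptic case $C_s(A)=sA$.

\subsection{Scale functions}

A \emph{gauge} is a $C^1$ function $\omega:(0,1]\to(0,\infty)$ such that
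\[
0\le z\omega'(z)\le\omega(z)/2,\qquad \Omega(z):=\int_0^z\omega(v)\,\frac{\dd v}{v}<\infty,\qquad\Omega(1)=1 .
\]
The basic example is $\omega(z)=\gamma z^\gamma$ with $0<\gamma\le1/2$. Write $\omega_1=\omega(1)$. Since $\omega(z)/\sqrt z$ is nonincreasing,
\begin{equation}\label{eq:gauge}
\omega_1\sqrt z\le\omega(z)\le\Omega(z)/2\le1/2 .
\end{equation}

Fix a gauge, a number $N\ge1$ and a continuous function $h:\X\to(0,\infty)$. For $0<s<h(\eta)$ put $A=a(\eta)$, $z=s/h(\eta)$ and
\begin{equation}\label{eq:defs}
u=(y-e^{sB}x)^TC_s(A)^{-1}(y-e^{sB}x),\qquad
\eps=\frac{\omega(z)}{3D},\qquad \rho=\frac{\omega(z)}s,\qquad U=\eps u+\Omega(z).
\end{equation}
We call $(\xi,\eta)\in\X^2$ a pair of \emph{neighbours} if $0<s<h(\eta)$ and $U<1$. We call $h$ a \emph{scale function} if
\begin{align}
\|A^{-1/2}a(\xi)A^{-1/2}-I\|&\le\eps&&\text{for all neighbours},\tag{S1}\\
|h(\eta)/h(\xi)-1|&\le\omega_1/N&&\text{for all neighbours},\tag{S2}\\
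h(\xi)\,\beta(\xi)^Ta(\xi)^{-1}\beta(\xi)&\le\omega_1^2/(18D)&&\text{for all }\xi\in\X.\tag{S3}
\end{align}
Thus $h(\eta)$ is a length of time over which freezing the coefficients at $\eta$ does little harm. By (S2), $1/2\le h(\eta)/h(\xi)\le3/2$ for neighbours. The next result shows that (S1)--(S3) add no hypothesis.

\begin{proposition}\label{pr:scale}
Under \emph{[REG]} there is a gauge for which a scale function exists for every $N\ge1$. Both can be chosen in terms of the moduli $w_K$ and local bounds on $|\beta|$, $\|a\|$ and $\|a^{-1}\|$. If these are uniform over compact subsets of an open parameter set $\Theta$, then $\omega$ can be taken free of $\theta$, and $h$ jointly continuous in $(\xi,\theta)$.
\end{proposition}

From now on $h$ is a scale function and $\lambda=N/h$.

\section{Data augmentation for discretely observed diffusions}\label{sec:eda}

\subsection{A nonnegative parametrix}

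Let $\Lop=\partial_t+(Bx+G\beta)\cdot\nabla_x+\frac12\tr(GaG^T\nabla_x^2)$, acting on $\xi$. For neighbours define
\begin{equation}\label{eq:q}
q(\xi,\eta)=e^{-\lambda(\eta)s}\,g_A(\xi,\eta)\,(1-U)^3,\qquad k=\Lop q,\qquad \tilde k(\xi,\eta)=k(\xi,\eta)-\lambda(\xi)q(\xi,\eta),
\end{equation}
and set all three kernels to zero otherwise. On $\{s>0\}$, $q$ is $C^{1,2}$ in $\xi$, with derivatives jointly continuous in $(\xi,\eta)$.

To write $k$ explicitly, let $P=e^{sB}GA^{1/2}$, $\dot\eps=\partial_s\eps$ and
\[
v=P^TC_s(A)^{-1}(y-e^{sB}x),\quad Q=P^TC_s(A)^{-1}P,\quad E=A^{-1/2}a(\xi)A^{-1/2}-I,\quad b=A^{-1/2}\beta(\xi).
\]
Differentiation, carried out in the Appendix, gives
\begin{equation}\label{eq:k}
\begin{aligned}
k&=\lambda(\eta)q+e^{-\lambda(\eta)s}g_A\,R,\\
R&=(1-U)^3R_0+3(1-U)^2R_1+12(1-U)\,\eps^2\,v^T(I+E)v,\\
R_0&=\tfrac12v^TEv-\tfrac12\tr(EQ)+b^Tv,\\
R_1&=\rho+\dot\eps u+\eps\big[\,|v|^2+2v^TEv+2b^Tv-\tr\{(I+E)Q\}\big].
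\end{aligned}
\end{equation}
Only the values of $\beta$, $a$ and $h$ at the two points appear. The term $R_0$ is the usual parametrix error, which has no sign. The cut-off supplies $R_1$, which outweighs it.

\begin{lemma}\label{lem:pos}
For neighbours, and for $A'$ equal to either $a(\xi)$ or $a(\eta)$,
\[
0\le q\le2e^{-\lambda(\eta)s}g^+_{A'},\qquad
0\le\tilde k\le25\,\rho\,e^{-\lambda(\eta)s}g^+_{A'},\qquad
0\le k\le c_1\rho\,g^+_{A'},
\]
where $c_1=25+3N/\omega_1$.
\end{lemma}

Kernels are multiplied by integrating over time and space: $(qk)(\xi,\eta)=\int_\X q(\xi,\zeta)k(\zeta,\eta)\,\dd\zeta$. Define the series of nonnegative terms
\begin{equation}\label{eq:series}
p=\sum_{j\ge0}qk^j,\qquad\tilde p=\sum_{j\ge0}q\tilde k^j .
\end{equation}

\begin{lemma}\label{lem:series}
For $\xi=(t,x)\in\X$, $t<t'\le T$ and measurable $\varphi\ge0$,
\[
\E_\xi\,\varphi(V_{t'})=\int p\{\xi,(t',y)\}\varphi(y)\,\dd y,\qquad
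\E_\xi\Big[\varphi(V_{t'})e^{-\int_t^{t'}\lambda(z,V_z)\dd z}\Big]=\int\tilde p\{\xi,(t',y)\}\varphi(y)\,\dd y .
\]
\end{lemma}

\subsection{Exact data augmentation}

A \emph{skeleton} between $\xi$ and $\eta$ is a list $S=(\xi_1,\dots,\xi_\kappa)$, $\kappa\ge0$, of points of $\X$ whose times increase strictly and lie in $(t,t')$. Let $\nu$ be the measure on skeletons which is Lebesgue measure for each $\kappa\ge1$ and gives unit mass to the empty list. With $\xi_{\kappa+1}=\eta$, set
\begin{equation}\label{eq:f}
f(S;\xi,\eta)=q(\xi,\xi_1)\prod_{j=1}^{\kappa}k(\xi_j,\xi_{j+1}) .
\end{equation}
Then \eqref{eq:series} reads $p(\xi,\eta)=\int f(S;\xi,\eta)\,\nu(\dd S)$. We attach a skeleton $S_i$, with reference measure $\nu_i$, to each pair of consecutive observations.

\begin{theorem}\label{th:eda}
Let the coefficients of \eqref{eq:model} be jointly measurable in $(\xi,\theta)$, and let \emph{[REG]} hold locally uniformly in $\theta\in\Theta$, in the sense of Proposition~\ref{pr:scale}. Fix any $N\ge1$ and a jointly measurable scale function. Then $p$ in \eqref{eq:series} is a transition density of $V$ which is finite everywhere and continuous in $y$. The function
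\begin{equation}\label{eq:eda}
\pi(Y,\theta,S_1,\dots,S_n)=\pi(\theta)\prod_{i=1}^n f\{S_i;(t_{i-1},V_{t_{i-1}}),(t_i,V_{t_i}),\theta\}
\end{equation}
is nonnegative. Given $V_{t_0}$, it is a joint density of data, parameters and skeletons with respect to the $\theta$-free measure $\mathrm{Leb}\otimes\nu_1\otimes\dots\otimes\nu_n$. For every $Y$, integrating out the skeletons gives the right-hand side of \eqref{eq:post}.
\end{theorem}

Evaluating \eqref{eq:eda} requires $\beta$, $a$ and $h$ only at the observations and the skeleton points. There is no transformation of the state, and there are no layers.

The earlier construction fits the same pattern. Take unit diffusion matrix and drift $\nabla H$, with $l\le\frac12(|\nabla H|^2+\Delta H)\le l+c$, and put $\phi=\frac12(|\nabla H|^2+\Delta H)-l$. The kernel $q=e^{H(y)-H(x)-(l+c)s}g_I$ satisfies $\Lop q=\{c-\phi(x)\}q\ge0$. With this kernel, \eqref{eq:f} is the density of \citet{BPRF} and \citet{SPRBF} for bounded $\phi$, with the path between the Poisson times integrated out. In that case the structural conditions serve to produce an explicit subsolution, and \eqref{eq:q} produces one without them.

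\section{Exact simulation and MCMC}\label{sec:sim}

In this section $N$ is large enough that
\begin{equation}\label{eq:N}
I_N:=\int_0^1e^{-Nz}\omega(z)\,\frac{\dd z}z\le\frac1{432}.
\end{equation}
This depends on the gauge alone. For $\omega(z)=\gamma z^\gamma$ it holds when $N\ge432^{1/\gamma}$.

We assume exact real arithmetic, and we measure \emph{cost} by the number of points at which $(\beta,\sigma,h)$ is evaluated. The remaining work is proportional to this number on average. It consists of matrix operations and of draws from Gaussian, uniform and one-dimensional laws determined by $\omega$ and $N$. Without loss of generality we start from $\xi_0=(0,x)$, and we put
\begin{equation}\label{eq:cost}
\mathcal C=100\Big\{1+N\,\E_{\xi_0}\int_0^T\frac{\dd t}{h(t,V_t)}\Big\}.
\end{equation}

\subsection{Unconditional simulation}

The kernel $k$ is not normalised, so the skeleton cannot be drawn one point at a time. However, the splitting $k=\tilde k+\lambda q$ cuts it into independent blocks, each of which has a normalised law and can be drawn by rejection.

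Let $\hat h(\xi)$ be the power of two in $[h(\xi),2h(\xi))$. For $\ell>0$, let $\psi_\ell$ be the probability density $\omega(s/\ell)e^{-Ns/\ell}/(I_Ns)$ on $(0,\ell)$.

\begin{algo}\label{al:forward}
Start with $\zeta_0=\xi_0$ and an empty list. To reject means to return to step 1 with the same $\zeta_0$.
\begin{enumerate}
\item Draw $j\ge0$ with probability $2^{-j-1}$. Set $\ell_0=\hat h(\zeta_0)$. For $1\le i\le j+1$, obtain $\ell_i$ by multiplying $\ell_{i-1}$ by a uniform draw from $\{1/2,1,2\}$.
\item Draw $s_i\sim\psi_{\ell_{i+1}}$ for $1\le i\le j$. Let $\Delta$ be the time from $\zeta_0$ to $T$, minus $s_1+\dots+s_j$. Reject if $\Delta\le0$. Otherwise let $s_0$ be the minimum of $\Delta$ and an exponential variable of rate $\lambda(\zeta_0)/2$.
\item For $0\le i\le j$, place $\zeta_{i+1}$ at time $s_i$ after $\zeta_i$, with position drawn from $g^+_{a(\zeta_i)}(\zeta_i,\cdot)$. Reject if $\zeta_{i+1}\notin\X$ or $\hat h(\zeta_{i+1})\ne\ell_{i+1}$.
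\item Put $\chi=1$ if $s_0=\Delta$, and $\chi=2\lambda(\zeta_{j+1})/\lambda(\zeta_0)$ otherwise. Accept with probability $w/48$, and otherwise reject, where
\[
w=6^{j+1}\chi\,\frac{q(\zeta_0,\zeta_1)}{e^{-\lambda(\zeta_0)s_0/2}\,g^+_{a(\zeta_0)}(\zeta_0,\zeta_1)}
\prod_{i=1}^j\frac{\tilde k(\zeta_i,\zeta_{i+1})}{\psi_{\ell_{i+1}}(s_i)\,g^+_{a(\zeta_i)}(\zeta_i,\zeta_{i+1})}.
\]
\item Append $\zeta_1,\dots,\zeta_{j+1}$ to the list. If $s_0=\Delta$, return the list. Otherwise take $\zeta_{j+1}$ as the new $\zeta_0$ and go to step 1.
\end{enumerate}
\end{algo}

\begin{theorem}\label{th:forward}
Under \emph{[REG]} and \eqref{eq:N}, we have $w\le48$ and Algorithm~\ref{al:forward} terminates almost surely. It returns a skeleton $S$ followed by a point $(T,y)$, with joint density $f\{S;\xi_0,(T,y)\}$. In particular, $y$ has exactly the law of $V_T$. The expected cost is at most $\mathcal C$.
\end{theorem}

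\subsection{Conditional simulation}

Now fix the endpoint $\eta_0=(T,y)$. We grow the skeleton backwards from $\eta_0$ as long as its gaps are very short, and we join it to a forward run across the first gap that is not. Joining forward and reverse runs is an idea used in another form by \citet{BS}. Here the lower bound on the joining gap keeps the weight bounded. Put
\[
\tau=\min\{T,h(\eta_0)\},\qquad\tau_i=4^{-i}\tau,\qquad
M=c_2\,\frac T\tau\,\det\{2\pi C_\tau(a(\eta_0))\}^{-1/2},
\]
where
\[
c_2=\sup_{j\ge1}\ 2c_1\,2^{(D+4)j}\prod_{i=1}^{j-1}\{c_1\Omega(2^{-i})\}.
\]
The constant $c_2$ is finite because $\Omega(0+)=0$. Note that $M$ does not depend on $x$.

\begin{algo}\label{al:bridge}
The output is a weight $\hat p$ and, if $\hat p>0$, a skeleton $S$.
\begin{enumerate}
\item Draw $J\ge1$ with $\Pr(J=j)=2^{-j}$.
\item For $1\le i<J$, draw $z_i$ from the density $\omega(z)/\{z\Omega(2^{-i})\}$ on $(0,2^{-i})$. Place $\eta_i$ at time $s_i=z_ih(\eta_{i-1})$ before $\eta_{i-1}$, with position drawn from $g^+_{a(\eta_{i-1})}(\cdot,\eta_{i-1})$. Return $\hat p=0$ if $s_i>\tau_i$ or $\eta_i\notin\X$.
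\item With probability $1/2$, take an empty list $S_*$, and set $\xi_*=\xi_0$ and $L=q(\xi_0,\eta_{J-1})$. Otherwise run Algorithm~\ref{al:forward} up to a time drawn uniformly from $(0,T)$. Call its output $S_*$ and the last point of the output $\xi_*$, and set $L=T\,k(\xi_*,\eta_{J-1})$.
\item Return $\hat p=0$ unless $\xi_*$ precedes $\eta_{J-1}$ by more than $\tau_J$. Otherwise return $S=(S_*,\eta_{J-1},\dots,\eta_1)$ and
\[
\hat p=2^{J+1}L\prod_{i=1}^{J-1}\frac{\Omega(2^{-i})\,k(\eta_i,\eta_{i-1})}{\rho(\eta_i,\eta_{i-1})\,g^+_{a(\eta_{i-1})}(\eta_i,\eta_{i-1})}.
\]
\end{enumerate}
\end{algo}

\begin{theorem}\label{th:bridge}
Under \emph{[REG]} and \eqref{eq:N}, and for all $x,y\in\Dom$, Algorithm~\ref{al:bridge} terminates almost surely and has expected cost at most $\mathcal C$. For measurable $\varphi\ge0$,
\begin{equation}\label{eq:weight}
0\le\hat p\le M,\qquad\E\{\hat p\,\varphi(S)\}=\int\varphi(S)f(S;\xi_0,\eta_0)\,\nu(\dd S).
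\end{equation}
In particular $\E\hat p=p(\xi_0,\eta_0)$. If $p(\xi_0,\eta_0)>0$, then repeating the algorithm, and accepting with probability $\hat p/M$, gives an exact draw from the conditional law $f/p$ of the skeleton. This terminates almost surely, at expected cost at most $\mathcal CM/p(\xi_0,\eta_0)$.
\end{theorem}

Bridges at prescribed times $0<t_1<\dots<t_l<T$ follow at once. Draw $V_{t_1},\dots,V_{t_l}$ by Algorithm~\ref{al:forward}, run Algorithm~\ref{al:bridge} from $(t_l,V_{t_l})$, and accept with probability $\hat p/M$, where $M$ is computed for the horizon $T-t_l$. This is a valid rejection sampler because $M$ does not depend on $V_{t_l}$.

\subsection{MCMC algorithms}

Suppose that the posterior is proper. The analogue of the sampler of \citet{SPRBF} alternates two steps. It draws $S_1,\dots,S_n$ independently and exactly by Theorem~\ref{th:bridge}, and it then updates $\theta$ by a Metropolis--Hastings step for \eqref{eq:eda}. By Theorem~\ref{th:eda}, the $\theta$-marginal of its invariant law is \eqref{eq:post}.

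Alternatively, the product over the $n$ intervals of independent copies of $\hat p$ is a nonnegative unbiased estimator of the likelihood, and can be used in the pseudo-marginal algorithm of \citet{AR}. This avoids the factor $M/p$ in the cost of an iteration. If the proposal density for $\theta$ is everywhere positive, this is an irreducible, aperiodic Metropolis--Hastings chain on the extended space. The law of $\theta$ then converges to \eqref{eq:post} in total variation from any start with positive weight \citep{Tie}.

Noisy or partial observations are handled by treating the unobserved values $V_{t_i}$ as unknowns, and multiplying \eqref{eq:eda} by an initial density and the observation densities.

\section{Examples}\label{sec:ex}

\subsection{Globally regular coefficients}

Consider \eqref{eq:ell}. Suppose that $\beta^Ta^{-1}\beta\le L_0$ and that, for some $0<\alpha\le1$,
\[
\|a(\eta)^{-1/2}a(\xi)a(\eta)^{-1/2}-I\|\le L_1\{|a(\eta)^{-1/2}(x-y)|^\alpha+s^{\alpha/2}\}.
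\]
Take $\omega(z)=\gamma z^\gamma$ with $\gamma=\alpha/(2+\alpha)$, and take $h$ constant. For neighbours, both $s$ and $su=|a(\eta)^{-1/2}(x-y)|^2$ are below $s/\eps=3dhz^{1-\gamma}/\gamma$. The right-hand side above is therefore at most $2L_1(3dh/\gamma)^{\alpha/2}z^\gamma$. So (S1)--(S3) hold when $1/h$ is a large multiple of $d^{1+2/\alpha}L_1^{2/\alpha}+dL_0$, and
\[
\mathcal C\le c_\alpha\big\{1+T\big(d^{1+2/\alpha}L_1^{2/\alpha}+dL_0\big)\big\},
\]
with $c_\alpha$ depending only on $\alpha$. The case $\alpha=1$ contains the class of \citet{BJL}. It recovers their linear dependence on $T$ for unconditional simulation, without differentiability and with a bound that is polynomial in the dimension.

\subsection{Polynomial growth and degenerate noise}

Let $\Dom=\R^d$. Suppose that $|\beta|$, $\|a\|$, $\|a^{-1}\|$ and the $\alpha$-H\"older constant of $a$ on the unit ball around $\xi$ all grow at most polynomially in $|x|$. By the bound \eqref{eq:dist} in the Appendix, (S1)--(S3) hold with $\omega(z)=\gamma z^\gamma$, $\gamma=\alpha/4$, and $h=c(1+|x|)^{-l}$, for $l$ large and $c$ small. Hence $\mathcal C<\infty$ whenever $\int_0^T\E|V_t|^l\dd t<\infty$.

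This covers the double well models of \citet{SPRBF}, together with non-gradient perturbations of them and state-dependent noise. It also covers second-order equations
\[
\dd X_t=Z_t\,\dd t,\qquad\dd Z_t=\beta(X_t,Z_t)\,\dd t+\sigma(X_t,Z_t)\,\dd W_t,
\]
which are the case $r=2$ of \eqref{eq:model}.

\subsection{Stochastic volatility}

The Heston model has state $(X,Z)\in\R\times(0,\infty)$, drift $(\mu-Z/2,\ \theta_1(\theta_2-Z))$ and diffusion matrix $Z\Sigma$, where $\Sigma$ is constant and positive definite. Assume $\theta_1>0$ and $2\theta_1\theta_2>\Sigma_{22}$. Take $\omega(z)=z^{1/3}/3$ and $h=cZ/(1+Z^2)$.

For neighbours with variances $Z$ and $Z'$, the inequality $u<1/\eps$ gives $|Z/Z'-1|\le c'\sqrt c\,z^{1/3}$, where $c'$ depends only on $\Sigma$. This implies (S1) and (S2) for small $c$. Condition (S3) follows because $\beta^Ta^{-1}\beta$ is at most a constant times $Z+1/Z$. It\^o's formula for $\log Z$ shows that $\E\int_0^T(Z_t+1/Z_t)\,\dd t<\infty$, so $\mathcal C$ is finite.

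\section{Necessity of the assumptions}\label{sec:sharp}

Without the Dini condition, the likelihood itself can be infinite. The phenomenon goes back to \citet{Ilin}, and we use the radial coefficients of \citet{GS} to exhibit it for an arbitrary modulus.

\begin{proposition}\label{pr:dini}
Let $d\ge3$. Let $w:[0,\infty)\to[0,1/2]$ be continuous, concave and nondecreasing, with $w(0)=0$ and $\int_0^1w(\delta)\,\dd\delta/\delta=\infty$. There is a bounded, uniformly elliptic $a$, with modulus of continuity $O(w)$, such that the diffusion with $\beta=0$ satisfies
\[
\delta^{-d}\Pr\nolimits_x(|V_t|<\delta)\to\infty\quad\text{as }\delta\to0,\qquad\text{for all }x\text{ and all }t>0.
\]
\end{proposition}

Thus Theorem~\ref{th:eda} fails under any such modulus. This does not exclude conditions of a different kind, such as the Dini mean oscillation of \citet{DKL}.

The algorithms need local bounds in order to run, and a moment condition in order to have finite expected cost. Neither requirement is an artefact of the method.

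\begin{proposition}\label{pr:lower}
Let $d=1$, $\sigma=1$ and $V_0=0$. Consider randomised algorithms which access a time-homogeneous drift $\beta$ only by evaluating it at points, and which must return a draw from the law of $V_1$.
\begin{enumerate}
\item[(i)] No such algorithm is exact and terminates almost surely for all bounded measurable $\beta$.
\item[(ii)] There is a family of bounded drifts, sharing a gauge and a scale function, for which every exact algorithm has infinite expected cost on some member.
\end{enumerate}
\end{proposition}

\section{Discussion}\label{sec:disc}

For elliptic diffusions, exact data augmentation needs no structural condition and no global bound. The regularity we assume is the weakest that can be expressed by a modulus of continuity, at least for $d\ge3$.

Three questions are left open. First, we do not treat general hypoelliptic models under H\"ormander's condition, where there is no explicit Gaussian kernel to start from. Second, the factor $M/p$ in Theorem~\ref{th:bridge} can be very large for distant endpoints, long intervals or high dimension. Within their class, \citet{BJL} sample bridges at a cost polynomial in the horizon, and our result does not supersede that bound. Third, we prove no mixing rates for the Markov chains, and the constants in \eqref{eq:N} and $c_2$ are far too conservative for direct use. Theorem~\ref{th:eda} holds already with $N=1$, so Metropolis--Hastings updates of the skeleton under \eqref{eq:eda} may be the more practical route.

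\begin{thebibliography}{99}\small
\bibitem[Andersson and Kohatsu-Higa(2017)]{AK} Andersson, P. and Kohatsu-Higa, A. (2017) Unbiased simulation of stochastic differential equations using parametrix expansions. \emph{Bernoulli}, \textbf{23}, 2028--2057.
\bibitem[Andrieu and Roberts(2009)]{AR} Andrieu, C. and Roberts, G.~O. (2009) The pseudo-marginal approach for efficient Monte Carlo computations. \emph{Ann. Statist.}, \textbf{37}, 697--725.
\bibitem[Bally and Kohatsu-Higa(2015)]{BK} Bally, V. and Kohatsu-Higa, A. (2015) A probabilistic interpretation of the parametrix method. \emph{Ann. Appl. Probab.}, \textbf{25}, 3095--3138.
\bibitem[Bayer and Schoenmakers(2014)]{BS} Bayer, C. and Schoenmakers, J. (2014) Simulation of forward-reverse stochastic representations for conditional diffusions. \emph{Ann. Appl. Probab.}, \textbf{24}, 1994--2032.
\bibitem[Beskos et~al.(2008)]{BPR} Beskos, A., Papaspiliopoulos, O. and Roberts, G.~O. (2008) A factorisation of diffusion measure and finite sample path constructions. \emph{Methodol. Comput. Appl. Probab.}, \textbf{10}, 85--104.
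\bibitem[Beskos et~al.(2006)]{BPRF} Beskos, A., Papaspiliopoulos, O., Roberts, G.~O. and Fearnhead, P. (2006) Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. \emph{J. R. Stat. Soc. B}, \textbf{68}, 333--382.
\bibitem[Blanchet et~al.(2026)]{BJL} Blanchet, J., Jin, J. and Liu, H. (2026) Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.
\bibitem[Blanchet and Zhang(2020)]{BZ} Blanchet, J. and Zhang, F. (2020) Exact simulation for multivariate It\^o diffusions. \emph{Adv. Appl. Probab.}, \textbf{52}, 1003--1034.
\bibitem[Delarue and Menozzi(2010)]{DM} Delarue, F. and Menozzi, S. (2010) Density estimates for a random noise propagating through a chain of differential equations. \emph{J. Funct. Anal.}, \textbf{259}, 1577--1630.
\bibitem[Dong et~al.(2022)]{DKL} Dong, H., Kim, S. and Lee, S. (2022) Estimates for fundamental solutions of parabolic equations in non-divergence form. arXiv:2201.03811.
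\bibitem[Fearnhead et~al.(2017)]{FLRS} Fearnhead, P., {\L}atuszy\'nski, K., Roberts, G.~O. and Sermaidis, G. (2017) Continuous-time importance sampling: Monte Carlo methods which avoid time-discretisation error. arXiv:1712.06201.
\bibitem[Gilbarg and Serrin(1956)]{GS} Gilbarg, D. and Serrin, J. (1956) On isolated singularities of solutions of second order elliptic differential equations. \emph{J. Analyse Math.}, \textbf{4}, 309--340.
\bibitem[Gon\c{c}alves et~al.(2017)]{GLR} Gon\c{c}alves, F.~B., {\L}atuszy\'nski, K. and Roberts, G.~O. (2017) Barker's algorithm for Bayesian inference with intractable likelihoods. arXiv:1709.07710.
\bibitem[Il'in(1962)]{Ilin} Il'in, A.~M. (1962) On the fundamental solution of a parabolic equation. \emph{Dokl. Akad. Nauk SSSR}, \textbf{147}, 768--771.
\bibitem[Jacob and Thiery(2015)]{JT} Jacob, P.~E. and Thiery, A.~H. (2015) On nonnegative unbiased estimators. \emph{Ann. Statist.}, \textbf{43}, 769--784.
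\bibitem[Krylov and Safonov(1981)]{KS} Krylov, N.~V. and Safonov, M.~V. (1981) A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR Izv.}, \textbf{16}, 151--164.
\bibitem[McKean and Singer(1967)]{MS} McKean, H.~P. and Singer, I.~M. (1967) Curvature and the eigenvalues of the Laplacian. \emph{J. Differential Geom.}, \textbf{1}, 43--69.
\bibitem[Pei et~al.(2026)]{PKR} Pei, X., Kim, M. and Rao, V. (2026) Exact Gibbs sampling for stochastic differential equations with gradient drift and constant diffusion. arXiv:2602.00512.
\bibitem[Roberts and Stramer(2001)]{RS} Roberts, G.~O. and Stramer, O. (2001) On inference for partially observed nonlinear diffusion models using the Metropolis--Hastings algorithm. \emph{Biometrika}, \textbf{88}, 603--621.
\bibitem[Sermaidis et~al.(2013)]{SPRBF} Sermaidis, G., Papaspiliopoulos, O., Roberts, G.~O., Beskos, A. and Fearnhead, P. (2013) Markov chain Monte Carlo for exact inference for diffusions. \emph{Scand. J. Statist.}, \textbf{40}, 294--321. arXiv:1102.5541.
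\bibitem[Stroock and Varadhan(1979)]{SV} Stroock, D.~W. and Varadhan, S.~R.~S. (1979) \emph{Multidimensional Diffusion Processes}. Springer.
\bibitem[Tierney(1994)]{Tie} Tierney, L. (1994) Markov chains for exploring posterior distributions. \emph{Ann. Statist.}, \textbf{22}, 1701--1762.
\bibitem[Wang et~al.(2020)]{WRT} Wang, Q., Rao, V. and Teh, Y.~W. (2020) An exact auxiliary variable Gibbs sampler for a class of diffusions. arXiv:1903.10659.
\bibitem[Wonham(1967)]{Won} Wonham, W.~M. (1967) On pole assignment in multi-input controllable linear systems. \emph{IEEE Trans. Automat. Control}, \textbf{12}, 660--665.
\end{thebibliography}

\section{Appendix}

The proof of Theorem~\ref{th:eda} borrows an estimate from that of Theorem~\ref{th:bridge}, and is placed after it.

\subsubsection*{Proof of Proposition \ref{pr:scale}}

\emph{The gauge.} Exhaust $\X$ by compact sets $K_j$, each in the relative interior of the next, and put $\varphi_j(z)=w_{K_j}(z^{1/4})$. Then $\int_0^1\varphi_j(z)\,\dd z/z<\infty$. By dominated convergence we can choose $0<c_{jl}\le2^{-j-l}$ with $\int_0^1\min(\varphi_j,c_{jl})\,\dd z/z\le2^{-j-l}$. The function $\varphi=\sum_{j,l\ge1}\min(\varphi_j,c_{jl})$ is bounded and nondecreasing, and $\int_0^1\varphi(z)\,\dd z/z<\infty$. For any $j$ and $l$, it satisfies $\varphi\ge l\varphi_j$ near zero. Set
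\[
\omega(z)=c\Big\{\sqrt z+\int_{(0,1]}\frac{\sqrt z}{\sqrt z+\sqrt v}\,\dd\varphi(v)\Big\}.
\]
Then $0\le z\omega'\le\omega/2$ and $\omega\ge c\varphi/2$. Also $\Omega(1)=2c\{1+\int\log(1+v^{-1/2})\,\dd\varphi(v)\}$, which is finite by Fubini's theorem. Choose $c$ so that $\Omega(1)=1$. We have obtained a gauge with $\varphi_j(z)=o\{\omega(z)\}$ as $z\to0$, for every $j$.

\emph{The scale.} Suppose $h\le1$ and let $(\xi,\eta)$ be neighbours. By \eqref{eq:gauge}, $u<1/\eps\le3D/(\omega_1\sqrt z)$. Also $\|C_s(A)\|\le c's\|A\|$, so $|y-e^{sB}x|^2\le c''\|A\|h(\eta)\sqrt z$. Hence
\begin{equation}\label{eq:dist}
|\xi-\eta|\le\Gamma(\eta)\,h(\eta)^{1/2}z^{1/4},\qquad\Gamma(\eta)=c'''\{1+|y|+\|a(\eta)\|^{1/2}\},
\end{equation}
with constants depending only on $B$, $G$, $D$ and $\omega_1$.

Let $\eta\in K_j$ and $\Gamma(\eta)h(\eta)^{1/2}\le\delta$, with $\delta$ small. Then $\xi\in K_{j+1}$, and
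\[
\|a(\xi)-a(\eta)\|\le\varphi_{j+1}(\delta^4z)\le o(1)\,\omega(z)\quad\text{as }\delta\to0,
\]
uniformly in $z\le1$. It follows that there is a function $\mu\le1$, bounded away from zero on compact sets, such that (S1) and (S3) hold whenever $h\le\mu^4$. Decrease $\mu$ so that $\Gamma\mu\le\delta_0$, where $\delta_0>0$ is a constant. Define
\[
\varrho(\eta)=\inf_{\zeta\in\X}\{\mu(\zeta)+|\zeta-\eta|\},\qquad h=\varrho^4 .
\]
The function $\varrho$ is positive, $1$-Lipschitz and at most $\mu$. For neighbours, \eqref{eq:dist} gives $|\varrho(\xi)-\varrho(\eta)|\le\Gamma(\eta)\varrho(\eta)^2\le\delta_0\varrho(\eta)$. So (S2) holds for small $\delta_0$.

Only the stated moduli and bounds were used. For the last assertion, use compact subsets of $\X\times\Theta$ and take the infimum over $\X\times\Theta$. \qed

\subsubsection*{Proof of Lemma \ref{lem:pos}}

\emph{The covariance.} Write $C_s=C_s(A)$, so that $\partial_sC_s=PP^T$. A vector polynomial $\varphi$ of degree less than $r$ satisfies $|\varphi(s)|^2\le(r^2/s)\int_0^s|\varphi|^2$. This follows by expanding in Legendre polynomials, since $\sum_{j<r}(2j+1)=r^2$. Taking $\varphi(z)=A^{1/2}G^Te^{zB^T}c$ with $c\in\R^d$ gives $PP^T\le(r^2/s)C_s$. Therefore
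\begin{equation}\label{eq:cov}
|v|^2\le\frac Ds\,\frac ud,\qquad Q\ge0,\qquad\tr Q=\partial_s\log\det C_s\le\frac Ds .
\end{equation}

\emph{Derivation of \eqref{eq:k}.} Put $\Yop=\partial_t+Bx\cdot\nabla_x$ and $\tilde\nabla=A^{1/2}G^T\nabla_x$. Then $\Lop=\Yop+b^T\tilde\nabla+\frac12\tr\{(I+E)\tilde\nabla^2\}$. Since $\Yop s=-1$ and $\Yop(y-e^{sB}x)=0$, we have
\[
\Yop u=|v|^2,\qquad\tilde\nabla u=-2v,\qquad\tilde\nabla^2u=2Q,\qquad
\Yop\log g_A=\tfrac12(\tr Q-|v|^2),\qquad\tilde\nabla\log g_A=v .
\]
Hence $\Lop g_A=R_0g_A$ and
\[
\Lop U=\eps\big[|v|^2-2b^Tv+\tr\{(I+E)Q\}\big]-\dot\eps u-\rho .
\]
It follows that $-\Lop U-v^T(I+E)\tilde\nabla U=R_1$. The product and chain rules now give \eqref{eq:k}.

\emph{Positivity.} We have $\|E\|\le\eps\le1/(6D)$ and $\eps D/s=\rho/3$. By (S1)--(S3) and \eqref{eq:gauge},
\[
|b|^2\le\frac76\cdot\frac32\cdot\frac{\omega_1^2}{18Dh(\eta)}\le\frac{\omega(z)^2}{9Ds}=\frac{\eps^2D}s .
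\]
Write $X=\eps|v|^2$. Then $2|b^Tv|\le X+\rho/3$, and \eqref{eq:cov} gives $|R_0|\le X+\rho/3$. Since $\dot\eps\ge0$ and $\eps\le1/6$,
\[
R_1\ge\rho+(1-3\eps)X-(1+2\eps)\rho/3\ge X/2+5\rho/9 .
\]
The last term of $R$ is nonnegative and $0<1-U\le1$. Therefore
\[
R\ge(1-U)^3(R_0+3R_1)\ge\rho(1-U)^3 .
\]
By (S2) and \eqref{eq:gauge}, $|\lambda(\xi)-\lambda(\eta)|\le\omega_1/h(\eta)\le\rho$. Hence $\tilde k\ge0$, and so $k\ge0$.

\emph{Upper bounds.} By \eqref{eq:cov}, $X\le\rho u/(3d)$. Also $\dot\eps\le\eps/(2s)$, so $\dot\eps u\le\rho u/(6d)$. Thus
\[
R_1\le\rho+\dot\eps u+(1+3\eps)X+\frac{\eps\rho}3\le\rho\Big(\frac{19}{18}+\frac{2u}{3d}\Big),\qquad
12\eps^2v^T(I+E)v\le\frac{7\rho u}{9d}.
\]
Adding the three terms gives $R\le4\rho(1+u/d)$, and so $\tilde k\le5\rho(1+u/d)e^{-\lambda(\eta)s}g_A$.

By (S1), the matrix $(1+1/d)A'$ lies between $\{1+2/(3d)\}A$ and $(1+1/d)\{1+1/(6d)\}A$. The same inequalities hold for the corresponding matrices $C_s$. Comparing determinants and exponents gives
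\[
g_A\le e^{7/12}e^{-u/(5d)}g^+_{A'} .
\]
Hence $g_A\le2g^+_{A'}$ and $(1+u/d)g_A\le5g^+_{A'}$, which proves the bounds on $q$ and $\tilde k$. The bound on $k$ follows from $\lambda(\xi)\le3N/\{2h(\eta)\}\le3N\rho/(2\omega_1)$. \qed

\subsubsection*{Proof of Lemma \ref{lem:series}}

Let $c$ be either $0$ or $\lambda$, and put $k_c(\xi,\eta)=k(\xi,\eta)-c(\xi)q(\xi,\eta)$. By Lemma~\ref{lem:pos}, $0\le k_c\le k$. Denote the starting point by $\xi_0=(t_0,x_0)$. Fix $t'>t_0$ and a continuous $\varphi\ge0$ with compact support in $\Dom$. For $t<t'$ set
\[
F(\xi)=\int q\{\xi,(t',y)\}\varphi(y)\,\dd y .
\]
Then $F$ is $C^{1,2}$ and $(\Lop-c)F=\int k_c\varphi\,\dd y\ge0$. By Lemma~\ref{lem:pos} with $A'=a(\xi)$, we have $0\le F\le2\sup\varphi$.

We claim that $F(t,x')\to\varphi(x)$ as $(t,x')\to(t',x)$. Put $A_0=a(t',x)$ and substitute $y=e^{sB}x'+C_s(A_0)^{1/2}e$, with $e\in\R^d$. For fixed $e$ we have $y\to x$ and $a(t',y)\to A_0$, so $C_s\{a(t',y)\}$ lies between $\{1\pm o(1)\}C_s(A_0)$ and $U\to0$. The integrand therefore tends to $\varphi(x)$ times the standard Gaussian density at $e$. It is dominated by a multiple of a Gaussian density, because $a(t',y)$ is comparable with $A_0$ on the support of $\varphi$. This proves the claim.

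Let $O\ni x_0$ be open with compact closure $\bar O\subset\Dom$, and let $T_O$ be the exit time from $O$. Put $Z_t=\exp\{-\int_{t_0}^tc(z,V_z)\,\dd z\}$ and
\[
\mu_t^O(\varphi)=\E\{Z_t\varphi(V_t);\,T_O\ge t\},\qquad\mu_t(\varphi)=\E\{Z_t\varphi(V_t)\}.
\]
Apply It\^o's formula to $Z_tF(t,V_t)$ up to time $\min(T_O,t'-\delta)$, and let $\delta\to0$. By bounded and monotone convergence,
\begin{equation}\label{eq:ito}
\mu^O_{t'}(\varphi)+\E\{Z_{T_O}F(T_O,V_{T_O});\,T_O<t'\}
=F(\xi_0)+\int_{t_0}^{t'}\!\dd t\int\mu^O_t(\dd x)\int k_c\{(t,x),(t',y)\}\varphi(y)\,\dd y .
\end{equation}

Let $O$ increase to $\Dom$. The second term on the left tends to zero by non-explosion. We obtain $\mu=q(\xi_0,\cdot)+\mu k_c$, as an identity between measures at each time. Iterating it gives $\mu\ge\sum_jqk_c^j(\xi_0,\cdot)$.

For the reverse inequality, fix $O$ and drop that term, which is nonnegative. Since $\mu_t^O$ is carried by $\bar O$, this gives $\mu^O\le1_{\bar O}\{q(\xi_0,\cdot)+\mu^Ok_c\}$. Let $h_O$ be the minimum of $h$ on $[0,T]\times\bar O$. By Lemma~\ref{lem:pos}, for every $\xi$,
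\[
\int_{\bar O}k_c\{\xi,(t+s,y)\}\,\dd y\le\ell(s):=\frac{c_1}s\,\omega\{\min(1,s/h_O)\},
\]
and $\ell$ is integrable on $(0,T)$. After $n$ substitutions, $\mu^O_{t'}$ is bounded by $\sum_{j<n}qk_c^j$ plus a remainder. For any $\vartheta>0$, the mass of the remainder is at most
\[
e^{\vartheta T}\Big\{\int_0^Te^{-\vartheta s}\ell(s)\,\dd s\Big\}^n .
\]
For large $\vartheta$ this tends to zero as $n\to\infty$. Hence $\mu^O\le\sum_jqk_c^j(\xi_0,\cdot)$, and letting $O$ increase to $\Dom$ completes the proof. \qed

\subsubsection*{Proof of Theorem \ref{th:forward}}

\emph{The law of a block.} A block from $\zeta_0$ is a time-ordered list $(\zeta_1,\dots,\zeta_{j+1})$. Give it the weight
\begin{equation}\label{eq:block}
q(\zeta_0,\zeta_1)\prod_{i=1}^j\tilde k(\zeta_i,\zeta_{i+1})\times
\begin{cases}\lambda(\zeta_{j+1})&\text{if }\zeta_{j+1}\text{ has time less than }T,\\1&\text{if it has time }T.\end{cases}
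\end{equation}
The reference measure is Lebesgue measure in the free coordinates. Let $\Lambda$ be the integral of $\lambda(t,V_t)$ from the time of $\zeta_0$ to $T$. By Lemma~\ref{lem:series}, the two cases have masses $\E(1-e^{-\Lambda})$ and $\E e^{-\Lambda}$. So \eqref{eq:block} is a probability density.

\emph{The rejection step.} In a block of positive weight, consecutive points are neighbours. From one point to the next, $\hat h$ therefore changes by a factor $1/2$, $1$ or $2$. Exactly one choice of $\ell_1,\dots,\ell_{j+1}$ passes step 3, and it has probability $3^{-j-1}$. Also $s_i<h(\zeta_{i+1})\le\ell_{i+1}$. Thus the block can be proposed, and $w$ is the ratio of \eqref{eq:block} to its proposal density.

For neighbours, $\omega\{s/h(\eta)\}\le\sqrt2\,\omega\{s/\hat h(\eta)\}$ and $\lambda(\eta)\ge N/\hat h(\eta)$. Lemma~\ref{lem:pos} therefore gives
\[
\tilde k(\xi,\eta)\le36\,I_N\,\psi_{\hat h(\eta)}(s)\,g^+_{a(\xi)}(\xi,\eta).
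\]
Since $\lambda(\zeta_1)\ge\lambda(\zeta_0)/2$, the ratio involving $q$ in $w$ is at most $2$. Since $\lambda$ at most doubles at each step, $\chi\le2^{j+2}$. Hence
\[
w\le6^{j+1}\cdot2^{j+2}\cdot2\cdot(36I_N)^j=48\,(432I_N)^j\le48 .
\]
So each trial succeeds with probability exactly $1/48$, and an accepted block has density \eqref{eq:block}. A trial visits at most $j+1$ new points, and $\E(j+1)=2$. By Wald's identity, the expected cost of a block is at most $96$.

\emph{Concatenation.} Substitute $k=\tilde k+\lambda q$ in each factor of \eqref{eq:f} and expand. The terms correspond to the ways of cutting the list into blocks, the cuts being at the points which carry a factor $\lambda$. Each term is the product of the corresponding weights \eqref{eq:block}. Hence the returned list has density $f$. Its total mass is one by Lemma~\ref{lem:series}, so the algorithm terminates almost surely.

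The same expansion gives $p=\sum_{l\ge0}\tilde p(\lambda\tilde p)^l$. The expected number of blocks which end before $T$ is therefore
\[
\sum_{l\ge0}\int_\X\{\tilde p(\lambda\tilde p)^l\}(\xi_0,\eta)\lambda(\eta)\,\dd\eta=\int_\X p(\xi_0,\eta)\lambda(\eta)\,\dd\eta=\E\int_0^T\lambda(t,V_t)\,\dd t .
\]
Adding the last block and the evaluation at $\xi_0$ gives the bound $\mathcal C$. \qed

\subsubsection*{Proof of Theorem \ref{th:bridge}}

\emph{Unbiasedness.} Take a skeleton with $f>0$. Number its points $\eta_1,\eta_2,\dots$ backwards from $\eta_0$, ending with $\xi_0$, and let $s_i$ be the gap from $\eta_i$ to $\eta_{i-1}$. The gaps sum to $T>\sum_i\tau_i$, so there is a first index $J$ with $s_J>\tau_J$. Consecutive points are neighbours, so $h(\eta_0)\le(3/2)^{i-1}h(\eta_{i-1})$. For $i<J$ this gives
\[
s_i\le4^{-i}h(\eta_0)<2^{-i}h(\eta_{i-1}).
\]
The skeleton can therefore be produced by the algorithm, and in exactly one way.

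In step 2, $\eta_i$ has density $\rho\,g^+_{a(\eta_{i-1})}/\Omega(2^{-i})$. In step 3, by Theorem~\ref{th:forward}, a nonempty list $S_*=(\xi_1,\dots,\xi_l)$ has density $T^{-1}q(\xi_0,\xi_1)\prod_{j<l}k(\xi_j,\xi_{j+1})$. The choice of $J$ and the coin in step 3 contribute the factor $2^{-J-1}$. So $\hat p$ is the ratio of $f$ to the proposal density, which is the identity in \eqref{eq:weight}.

\emph{Boundedness.} Suppose $\hat p>0$. By Lemma~\ref{lem:pos}, the $i$th factor of the product in $\hat p$ is at most $c_1\Omega(2^{-i})$. The joining gap exceeds $\tau_J$, so $\rho\le1/(2\tau_J)$ there. Bounding the Gaussian densities by their maxima gives, in both cases of step 3,
\[
L\le c_1\,4^J\,\frac T\tau\,\det\{2\pi C_{\tau_J}(a(\eta_{J-1}))\}^{-1/2}.
\]
By \eqref{eq:cov}, replacing $\tau_J$ by $\tau$ in the last factor costs at most $2^{JD}$. By (S1), $a(\eta_i)\ge\{1-1/(6d)\}a(\eta_{i-1})$. So replacing $\eta_{J-1}$ by $\eta_0$ costs at most $\{1-1/(6d)\}^{-dJ/2}\le2^J$. Multiplying these bounds gives $\hat p\le M$.

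\emph{Cost.} Apart from the two endpoints, step 2 visits at most one point on average. Algorithm~\ref{al:forward} is called with probability $1/2$. The expected cost is therefore at most $\mathcal C$. By \eqref{eq:weight}, a trial is accepted with probability $p/M$, and an accepted skeleton has density $f/p$. Wald's identity gives the last bound. \qed

\subsubsection*{Proof of Theorem \ref{th:eda}}

Nonnegativity follows from Lemma~\ref{lem:pos}. By Lemma~\ref{lem:series}, $p=\int f\,\dd\nu$ is a transition density. The assertions about \eqref{eq:eda} then follow from the Markov property and Tonelli's theorem. It remains to show that $p$ is finite and continuous in $y$.

In the proof of \eqref{eq:weight}, condition \eqref{eq:N} served only to generate $S_*$. The law of $S_*$ exists for every $N\ge1$ by Lemma~\ref{lem:series}. So \eqref{eq:weight} holds for every $N\ge1$, and $p\le M<\infty$.

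Write $f_y=f\{\cdot\,;\xi_0,(T,y)\}$. Run steps 1--3 of Algorithm~\ref{al:bridge} without the tests involving $\tau_i$, and discard any outcome which is not a skeleton. Let $f_y^*$ be the resulting subprobability density of $(S_*,\eta_{J-1},\dots,\eta_1)$. By \eqref{eq:weight}, $f_y\le M(y)f_y^*$ almost everywhere.

The density $f_y^*$ depends on $y$ only through the law of $\eta_1$, which is continuous in total variation by Scheff\'e's lemma. Thus $y\mapsto M(y)f_y^*$ is continuous in $L^1(\nu)$. For each $S$, $f_y(S)$ is continuous in $y$, because $q$ and $k$ are continuous in their second argument. The generalised dominated convergence theorem shows that $\int f_y\,\dd\nu$ is continuous in $y$. \qed

\subsubsection*{Proof of Proposition \ref{pr:dini}}

Take $a(x)=I-w(|x|)(I-xx^T/|x|^2)$, with $a(0)=I$. Then $I/2\le a\le I$, and by concavity of $w$ the modulus of $a$ is $O(w)$. The associated diffusion is unique in law and Feller, and $V_t$ charges every open set \citep{SV}. The radius $Z=|V|$ is a one-dimensional diffusion with generator
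\[
\frac12\partial_z^2+\frac{(d-1)\{1-w(z)\}}{2z}\,\partial_z .
\]
It does not return to zero, since $(d-1)(1-w)\ge1$. It is symmetric with respect to its speed measure, which has density
\[
\mu(z)=z^{d-1}\exp\Big\{(d-1)\int_z^1w(v)\,\frac{\dd v}v\Big\}.
\]

Let $K=(|x|,|x|+1)$. One-dimensional diffusions are stochastically monotone in their starting point. Together with symmetry, this gives, for small $\delta$,
\[
\Pr\nolimits_{|x|}(Z_t<\delta)\int_K\mu\ \ge\int_K\Pr\nolimits_z(Z_t<\delta)\mu(z)\,\dd z=\int_0^\delta\Pr\nolimits_z(Z_t\in K)\mu(z)\,\dd z\ \ge\ c\int_0^\delta\mu .
\]
Here $c>0$ because $\liminf_{z\to0}\Pr_z(Z_t\in K)\ge\Pr_0(Z_t\in K)>0$. Since $\mu(z)/z^{d-1}\to\infty$ as $z\to0$, the result follows. \qed

\subsubsection*{Proof of Proposition \ref{pr:lower}}

Put $p_j=\Pr(W_1>j+1)$ for $j\ge0$. For an interval $K\subset(j,j+1)$, consider the drift $\beta_K=-c\,1_K$. From the midpoint of $K$, the process reaches the right end before the left end with probability at most $e^{-c|K|}$. Each passage from the left end to the midpoint is stochastically no faster than for Brownian motion. So the expected number of attempts by time $1$ is bounded uniformly in $c$. We may therefore choose $c=c(K)$ so that $\Pr(V_1>j+1)\le p_j/2$ under $\beta_K$.

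Suppose an algorithm is exact for both $\beta=0$ and $\beta=\beta_K$, and run it on the two drifts with the same random input. The outputs agree unless the run for $\beta=0$ evaluates the drift in $K$. That event must therefore have probability at least $p_j/2$.

For (i), take infinitely many disjoint intervals in $(0,1)$. By Fatou's lemma, with probability at least $p_0/2$ the run for $\beta=0$ evaluates the drift in infinitely many of them. On that event it does not terminate.

For (ii), take $\lceil1/p_j\rceil$ disjoint intervals in $(j,j+1)$ for each $j$. The zero drift and the corresponding drifts $\beta_K$ have a common locally bounded envelope. By Proposition~\ref{pr:scale}, they share a gauge and a scale function. The expected cost for $\beta=0$ is at least $\sum_j\lceil1/p_j\rceil\,p_j/2=\infty$. \qed

\end{document}
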